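\documentclass[11pt]{amsart}
\usepackage{amssymb}
\newtheorem*{thmintro}{Theorem}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Real}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\vphi}{\varphi}
\newcommand{\erf}{\operatorname{erf}}

\begin{document}

\title[Generic Singularities of the Yamabe Flow]{Generic Singularities of the Yamabe Flow on Manifolds with Cylindrical Ends}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gradient Yamabe solitons are expected to model the singularities of the Yamabe flow on non-compact manifolds. We consider manifolds of dimension $3\le n\le 12$ with cylindrical ends of constant positive scalar curvature. We show that for an open dense set of initial metrics, the singularity on each end is modeled on one of exactly two gradient shrinkers. Neither symmetry nor conformal flatness is assumed. One of the two is a complete warped product found by C.~He. When it occurs, the singularity on that end is of Type I, and the end closes up to a cone whose aperture depends only on the dimension.
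\end{abstract}
\maketitle

\section{Introduction}

On a closed manifold the normalized Yamabe flow exists for all time, see for example \cite{Brendle}. On a non-compact manifold singularities do form, and this is the main reason to study \emph{gradient Yamabe solitons}, the solutions of
\begin{equation}\label{soliton}
\mathrm{Hess}\, f=(R-\rho)g .
\end{equation}
Those with $\rho>0$ are called \emph{shrinkers}. After the work of P.~Daskalopoulos and N.~Sesum \cite{DS13} on the conformally flat case, H.-D.~Cao, X.~Sun and Y.~Zhang \cite{CSZ} proved that a complete soliton with non-constant $f$ is a warped product. C.~He \cite{He} then discovered shrinkers with two ends, and S.~Maeta \cite{Maeta} recently finished the classification.

\begin{thmintro}[He, Maeta]
Let $\rho>0$ and let $(N^{n-1},\bar g)$ be closed with constant scalar curvature $\bar R$. There is a complete non-product shrinker $dr^2+|\nabla f|^2\bar g$ on $\Real\times N$ if and only if $\bar R>(n-1)(n-2)\rho^2$. It is unique, and it has one conical and one cylindrical end.
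\end{thmintro}

It remains to decide whether singularities are really modeled on solitons, and on which ones. Daskalopoulos, J.~King and Sesum \cite{DKS} name this as one of the ultimate goals of the subject, and point out that no analogue of Perelman's monotonicity formula is available. The results we know of concern conformally flat metrics on $\Real^n$. In \cite{DS08,DKS} the initial metric is an integrable perturbation of a shrinker chosen in advance, and the flow converges to that shrinker. In \cite{CD,CDK} a prescribed slowly decaying tail produces a steady soliton.

We treat the question for generic metrics on an arbitrary manifold with cylindrical ends of constant positive scalar curvature. Here the tail does not single out any soliton. Let $(M^n,g_0)$ be complete and connected. Assume that outside a compact set it consists of finitely many ends
\[
E=\left([0,\infty)\times N,\ dx^2+g_N\right),
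\]
where each $N$ is closed and connected, with scalar curvature normalized to be $n-1$. Fix $k>1$ and a smooth positive function $\omega$ equal to $e^{-kx}$ on the ends. Let $\mathcal X$ be the space of smooth functions $\vphi$ with bounded derivatives of all orders and $\|\vphi\|=\sup|\vphi|/\omega<\infty$. We normalize time so that the flow is
\[
\partial_t g=-\frac{R}{n-1}\,g,\qquad g(0)=e^{\vphi}g_0 ,
\]
and we write
\[
g(t)=(1-t)e^{v}g_0,\qquad s=-\log(1-t),\qquad a=\frac{n-2}{4},\qquad b=\sqrt a .
\]

The metric $e^{\Phi(x)}(dx^2+g_N)$ satisfies (\ref{soliton}) with $\rho=n-1$ and $f'=2c(n-1)e^\Phi$ exactly when
\begin{equation}\label{wave}
\Phi''+a\Phi'^2+ce^{\Phi}\Phi'+e^\Phi-1=0 .
\end{equation}
Our two models are solutions on $\Real$ that tend to $0$ at $+\infty$. They are constructed in Section 3.
\begin{enumerate}
\item $\Phi^+$ is positive and decreasing, and $c=2$. It is He's shrinker at the parameter where the critical point in his phase plane changes from a focus to a node.
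\item $\Phi^-$ is negative and increasing. For $n\ge7$ it has $c=2$. For $n\le 6$ it is the Barenblatt profile $-\log(1+e^{-x/b})$, with $c=b+1/b$. It is a cigar whose tip is asymptotic to the scalar-flat cone over $N$. When $N$ is a round sphere it is one of the smooth shrinkers of \cite{DS13}.
\end{enumerate}
Define
\[
X^+(s)=2s-\tfrac32\log s,\qquad
X^-(s)=\begin{cases}(b+1/b)s,& n\le5,\\ 2s-\frac12\log s,& n=6,\\ 2s-\frac32\log s,& n\ge7.\end{cases}
\]

\begin{thm}\label{main}
Let $3\le n\le12$. For every $\vphi\in\mathcal X$ the flow exists on $[0,1)$ and becomes singular at $t=1$. For each end $E$ there is a non-decreasing function $\Lambda_E:\mathcal X\to\Real$, satisfying $\Lambda_E(\vphi+\lambda\omega)=\Lambda_E(\vphi)+\lambda$, with the following property. If $\Lambda_E(\vphi)$ is non-zero and has sign $\sigma$, then for some $x_0\in\Real$ we have on $E$
\begin{equation}\label{conv}
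v\left(x+X^\sigma(s)+x_0,\theta,s\right)\to\Phi^\sigma(x)\qquad\text{as }s\to\infty ,
\end{equation}
with all derivatives, uniformly on $[-L,\infty)\times N$ for every $L$.
\end{thm}

The two properties of $\Lambda_E$ make it $1$-Lipschitz, so we obtain

\begin{cor}
Let $3\le n\le12$. Outside finitely many Lipschitz hypersurfaces of $\mathcal X$, and hence for an open dense set of initial metrics, the parabolic blow-ups on each end, at the outermost place where the flow leaves the shrinking cylinder, converge to one of the gradient shrinkers $\Phi^\pm$. Both occur on every end for open sets of initial metrics.
\end{cor}

When He's shrinker occurs we can describe the whole end up to the singular time.

\begin{thm}\label{closing}
Let $3\le n\le 12$ and $\Lambda_E(\vphi)>0$. Then $g(t)$ converges smoothly on compact subsets of $M$ to a metric $g(1)$. On $E$ the function $(1-t)|\mathrm{Rm}|$ is bounded, and for some $C_0>0$
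\[
g(1)=(C_0+o(1))\,x^{-3/4}e^{-x/2}g_0\qquad\text{as }x\to\infty .
\]
The end is completed by one point, with tangent cone $d\varrho^2+\frac1{16}\varrho^2g_N$.
\end{thm}

If $N$ is a round sphere, the link of this cone has radius $\sqrt{n-2}/4$.

We now outline the proofs. On an end, $v$ solves an equation of Fisher--KPP type in which the cylinder is the unstable state. Unlike in the classical theory, $v$ changes sign, it can tend to $+\infty$ or to $-\infty$, and the equation loses uniform parabolicity in both directions. So two fronts compete, and we have to show that one of them wins. For $n\ge7$ the winner is decided by the sign of a first moment. For $n\le6$ it is decided by a weighted mass, and the difficult case is when this mass vanishes. For $n\le5$ we then compare the flow with scalings and time translations of a smaller flow. For $n=6$ we use the fact that the negative front acts as a reflecting boundary.

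Several ideas come from earlier work. Genericity through one-sided perturbations is modeled on the approach to mean curvature flow in \cite{CCMS}. The delay $\frac32\log s$ is Bramson's \cite{Bramson}, and its explanation by a Dirichlet problem is from \cite{HNRR,NRR}, see also \cite{AS,Giletti}. The borderline delay $\frac12\log s$ appears in \cite{AHR,Giletti}. We also use phase-plane barriers as in \cite{HR}, the sliding method \cite{BN}, and the $L^1$ method of \cite{OR}, which was applied to the Yamabe flow in \cite{DS08,DKS}.

\begin{rem}
Some initial metrics have to be excluded, for example the product metric on $\Real\times N$. We do not classify these. When $\sigma=-$ we also do not describe the region left behind the tip of the cigar. Theorem \ref{main} as stated is false for $n\ge13$, see Remark \ref{thirteen}, and we do not determine the generic models in those dimensions.
\end{rem}

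Section 2 collects the basic estimates. In Section 3 we construct and characterize the models, and in Section 4 we study the flow ahead of the front. Theorem \ref{main} is proved in Section 5 and Theorem \ref{closing} in Section 6.

\section{Preliminaries}

Derivatives are taken with respect to $g_0$. Unless stated otherwise we work on one end, and we integrate against $dx$ times the normalized volume of $N$. Constants $C$ may depend on the solution. We write $f_\pm=\max(\pm f,0)$.

If $g=Ug_0$, the flow is
\[
U_t=\Delta\log U+a|\nabla\log U|^2-R_{g_0}/(n-1).
\]
Since $g_0$ has bounded geometry, there is a unique short-time solution for which $\log U$ and its derivatives are bounded. The comparison principle holds in this class, and the solution continues as long as $\log U$ is bounded. On an end,
\begin{equation}\label{eqv}
e^vv_s=\Delta v+a|\nabla v|^2+e^v-1 .
\end{equation}
The maximum principle gives $R\ge-C$. Hence
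\begin{equation}\label{AB}
U\le C,\qquad v_s\le1+Ce^{-s},\qquad \Delta U^a\le CU^a .
\end{equation}

By the last inequality, $U^a$ and $e^{av}$ satisfy the weak Harnack inequality \cite[Theorem 8.18]{GT} on each time slice, with uniform constants. Together with the Krylov--Safonov and Schauder estimates, this gives the following statement, which we call \emph{local regularity}. Suppose that on a space-time box $v$ is bounded above, and that at each time $v\ge-1$ on a set of definite measure. Then $v$ and all its derivatives are bounded on smaller boxes with the same final time. There $v$ solves a homogeneous linear parabolic equation, so its $C^2$ norm on a still smaller box is bounded by a constant times its $L^1$ norm.

Put
\[
r=\frac{e^{(a+1)v}-1}{a+1},\qquad m=\frac{e^{av}-1}{a}.
\]
Then (\ref{eqv}) reads $r_s=\Delta m-am+(a+1)r$. For two solutions, Kato's inequality gives
\begin{equation}\label{kato}
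\partial_s(r-\tilde r)_+\le(\Delta-a)(m-\tilde m)_++(a+1)(r-\tilde r)_+ .
\end{equation}
For $x_1\ge0$ let $\psi=b^{-1}e^{-(a+1)s}\sinh\left(b(x-x_1)_+\right)$. When the differences are integrable against $\psi$, we get
\begin{equation}\label{contr}
\frac{d}{ds}\int\psi\,(r-\tilde r)_+\le e^{-(a+1)s}\int_{x=x_1}(m-\tilde m)_+ .
\end{equation}
Without the positive parts this is an identity.

For a sign $\sigma$, the function $w=\sigma v$ solves
\begin{equation}\label{eqw}
e^{\sigma w}w_s=\Delta w+\sigma a|\nabla w|^2+\beta(w),\qquad \beta(w)=\sigma(e^{\sigma w}-1).
\end{equation}
Let $Q>0$ on $(0,\infty)$ and $\Psi'=-Q(\Psi)$. Then $\Psi(x-cs)$ is a supersolution of (\ref{eqw}) if and only if
\[
d_c[Q]:=ce^{\sigma w}-Q'-\sigma aQ-\beta/Q\ge0 .
\]
If $\int^\infty dw/Q<\infty$, we take $\Psi$ on $(0,\infty)$ with $\Psi(0+)=\infty$. Such a barrier needs no boundary condition.

\begin{lem}\label{exist}
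The maximal interval of existence is $[0,1)$. For some $c$ we have $|v|\le Ce^{-k(x-cs)}$ when $x\ge cs+C$.
\end{lem}
\begin{proof}
For $Q=8k(e^{w/8}-1)$ and large $c$ we have $d_c[Q]\ge0$ for both signs, because $a>1/8$. Comparison with $\Psi(x-cs-C)$ gives the estimate. So up to any time less than $1$, $U$ is bounded below outside a compact set, and then everywhere by the weak Harnack inequality. Finally $R\to(n-1)/(1-t)$ as $x\to\infty$.
\end{proof}

\begin{lem}\label{freeze}
There is a constant $K$ such that if $v(\cdot,s_0)\ge K$ on $|x-x_1|\le1$, then $v\ge s-s_0$ at $x=x_1$ for all $s\ge s_0$.
\end{lem}
\begin{proof}
We may assume $s_0=0$. Let $f^a=\cos^2(\pi(x-x_1)/2)$. The ratio $(f^a)''/f^a$ tends to $+\infty$ at $x_1\pm1$. So $K'(2-t)f$ is a subsolution of the equation for $U$ when $K'\ge1$ is large. Take $K=\log 2K'$.
\end{proof}

In particular, the maximum principle shows that
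\begin{equation}\label{large}
\text{for initial data $\vphi+\lambda\omega$ with $\lambda$ large, $v\ge0$ on $x\ge2$ for all $s$.}
\end{equation}

\section{The Model Shrinkers}

We call the sign $\sigma$ \emph{pulled} if $\sigma=+$ and $n\le12$, or if $\sigma=-$ and $n\ge7$.

\begin{lem}\label{Q}
Let $\sigma$ be pulled. There are smooth functions $Q_0,Q_1$, positive for $w>0$ and equal to $w+O(w^2)$ near $0$, such that $Q_0<1$, $\int^\infty dw/Q_1<\infty$, and both satisfy
\begin{equation}\label{strict}
|Q'+\sigma aQ-1|+\beta\le C\,d_2[Q].
\end{equation}
\end{lem}
\begin{proof}
Let $u=1-e^{-w}$. For $\sigma=-$ take $Q_0=u$, so that $d_2[Q_0]=(a-1)\beta$ with $a>1$. For $\sigma=+$ and $Q=u/P(u)$ we have $d_2[Q]=-e^w\mathcal N/P^2$, where
\begin{equation}\label{poly}
\mathcal N=(1-u)^2(P-uP')+au(1-u)P+P^2(P-2).
\end{equation}
Take $P=1+\frac23u$. Since $a\le\frac52$,
\[
\mathcal N\le-\frac{u}{54}(9-33u+74u^2),
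\]
and the quadratic has no real root. So (\ref{strict}) holds for $Q_0$ in both cases. It also holds for $Q_1=Q_0+\eps\chi(w)e^{w/2}$, where $\eps$ is small and the cutoff $\chi$ is $0$ on $[0,1]$ and $1$ on $[2,\infty)$.
\end{proof}

\begin{prop}\label{ode}
Let $\sigma$ be pulled. The equation
\[
w''+2e^{\sigma w}w'+\sigma aw'^2+\beta(w)=0
\]
has the following solutions, all with $e^yw=y+O(1)$ as $y\to\infty$.
\begin{enumerate}
\item A positive decreasing solution $W$ on $\Real$. As $y\to-\infty$, $W+y/2$ converges if $\sigma=+$, and $W+y/b$ converges if $\sigma=-$.
\item Decreasing solutions $W^\eps$ that tend to $+\infty$ at a finite point and converge to $W$ as $\eps\to0$.
\item Solutions $W_H$, $H>0$, that vanish at a point $y_H$ and are positive to its right. They depend continuously on $H$, with $O(1)$ locally uniform in $H$. As $H\to\infty$ they converge to $W$. As $H\to0$, $y_H\to\infty$ and $e^yW_H\le(1+o(1))(y-y_H)$ on $[y_H,\infty)$.
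\end{enumerate}
\end{prop}
For pulled $\sigma$ we define $\Phi^\sigma=\sigma W$.

\begin{proof}
Let $q=-w'$. The origin of the $(w,q)$-plane is a sink with double eigenvalue $-1$. Along a trajectory tending to it, $z=e^yw$ satisfies $z''=O(e^{-y}(z^2+z'^2))$. So $z=Ay+B+o(1)$, where $A$ and $B$ depend continuously on the initial point and do not both vanish. If $A=0$, then $z''=(\gamma_*+o(1))B^2e^{-y}$ with $\gamma_*=\sigma(\frac32-a)$, and so
\begin{equation}\label{strong}
q=w+\gamma_*w^2+o(w^2).
\end{equation}
On the other hand, $d_2[w+\gamma w^2+\cdots]=(\gamma_*-\gamma)w+O(w^2)$. By (\ref{strict}), such a trajectory lies above $Q_0$ for small $w>0$.

Since $d_2[Q_0]>0$, the region $\mathcal T=\{w>0,\ 0\le q<Q_0(w)\}$ is forward invariant. Its trajectories tend to the origin, and we have just seen that they have $A>0$. We translate $y$ so that $A=1$.

Let $W_H$ be the trajectory through $(H,0)$. Every critical point with $w>0$ is a strict maximum, $w'$ cannot blow up while $w$ is bounded, and no trajectory leaves the sink. So, followed backwards, $W_H$ reaches $0$ at a finite point. If the maximum is placed at $y=0$, then $z'/H\to1$ uniformly on $[-2,\infty)$ as $H\to0$. This gives the last claim of (3).

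The decreasing parts of the $W_H$ are graphs $q=Q_H(w)<Q_0(w)$ that increase with $H$. Their limit $Q_*$ solves $d_2[Q_*]=0$ on $(0,\infty)$. It lies in $\mathcal T$ and defines $W$. The equation $d_2[Q_*]=0$ shows that $Q_*$ stays within $O(e^{-w})$ of $1/2$ for $\sigma=+$, and of $1/b$ for $\sigma=-$. Otherwise it would move away monotonically and leave $(0,1)$. This proves (1).

Let $W^\eps$ be the trajectory through $(1,Q_*(1)+\eps)\in\mathcal T$. It is a graph $Q=Q_*+\delta$ with $\delta>0$ and
\[
\delta'=\left(\frac{\beta}{QQ_*}-\sigma a\right)\delta .
\]
For $\sigma=-$ we get $\delta'\ge a\delta$. For $\sigma=+$ we get $\delta'\ge\beta\delta/(1+\delta)-a\delta$, so eventually $\delta\ge1$ and then $\delta\ge e^w/C$. In both cases $\int^\infty dw/Q<\infty$, which gives (2).
\end{proof}

By an \emph{eternal solution} we mean a solution of (\ref{eqv}) on $\Real\times N\times\Real$ with $v_s\le1$. From now on $y=x-2s$.

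\begin{prop}\label{liouville}
Let $\sigma$ be pulled. Let $\bar v$ be an eternal solution with $e^y\bar v/y\to A$ as $y\to\infty$, uniformly in $\theta$ and $s$.
\begin{enumerate}
\item If $\sigma A\le0$, then $\sigma\bar v\le0$.
\item If $\sigma A>0$ and $\sigma\bar v\ge0$, then $\bar v=\Phi^\sigma(y-\log|A|)$.
\end{enumerate}
\end{prop}
\begin{proof}
By $\bar v_s\le1$ and local regularity, $\bar v$ and its derivatives are bounded when $y$ is bounded below. So its time translates at fixed $y$ are precompact. Let $w=\sigma\bar v$.

For large $\tau$ we have $w\le W^\eps(y-\tau)$ wherever the right side is defined. Suppose that there is a least such $\tau$, and that $e^\tau>\sigma A$. For slightly smaller values the inequality still holds for large $y$ and near the blow-up point. Hence a limit of time translates of $w$ touches $W^\eps(y-\tau)$ from below. This contradicts the strong maximum principle. So the inequality holds whenever $e^\tau>\sigma A$. Letting $\tau\to-\infty$ proves (1).

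In case (2) we may assume $\sigma A=1$, and we have shown that $w\le W$. By compactness and the strong maximum principle, $w$ has a positive lower bound when $y$ is bounded. Fix $\tau>0$ and consider the set of $H$ such that $w\ge W_H(y+\tau)$ for $y+\tau\ge y_H$. It contains all small $H$ and it is closed. The touching argument shows that it is open. Letting $H\to\infty$ and $\tau\to0$ gives $w\ge W$.
\end{proof}

\begin{rem}\label{thirteen}
For $n\ge13$, equation (\ref{wave}) with $c=2$ has no positive solution on $\Real$. So by (\ref{large}), neither alternative of Theorem \ref{main} holds for large $\lambda$. To see this, take $a=\frac{11}4$ and $P=1+\frac34u+\frac13u^2$ in (\ref{poly}). Then
\[
\mathcal N=\tfrac5{24}u^2+\tfrac{85}{192}u^3-\tfrac{83}{144}u^4+\tfrac14u^5+\tfrac1{27}u^6>0\quad\text{on }(0,1].
\]
After lowering the coefficient $\frac34$ slightly we have $\mathcal N\ge u/C$, and this persists for $a\ge\frac{11}4$. As in Proposition \ref{ode}, a positive solution on $\Real$ would be a graph $q=Q_*(w)$ with $\liminf_{w\to\infty}Q_*\ge\frac12>1/P(1)$. Since $d_2[u/P]<0$, it would stay above $u/P=w+\gamma w^2+\cdots$, where $\gamma>\gamma_*$. But every positive trajectory tending to the origin satisfies (\ref{strong}) with $\le$ in place of equality.
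\end{rem}

\section{The Flow Ahead of the Front}

Let $X(s)=2s-\frac32\log s$ and $\eta=x-X(s)$. We say that $v$ is \emph{$\sigma$-confined} if
\[
\sigma v\le C\eta\, e^{-\eta-\eta/(C\sqrt s)}\qquad\text{for }\eta\ge C,\ s\ge C,
\]
and \emph{confined} if this holds for both signs.

\begin{lem}\label{confine}
\begin{enumerate}
\item If $\sigma$ is pulled, then $v$ is $\sigma$-confined, and $\sigma v\le1$ for $x\ge2s+C$. The constants depend only on $n$, $k$ and a bound for $e^{kx}|v(\cdot,0)|$ on the end.
\item If $|v|\le Ce^{-5\eta/8}$ for $\eta,s\ge C$, then $v$ is confined.
\end{enumerate}
\end{lem}
\begin{proof}
In the coordinates $(\eta,\theta,s)$ let $\mathcal Lz=z_s-\Delta z+\frac3{2s}(z_\eta-z)$. Put $\zeta=\eta/\sqrt s$, $z_1=\eta e^{-\zeta^2/4}$ and $z_2=s^{-1/4}\eta e^{-\zeta}$. Then
\begin{align*}
\mathcal Lz_1&=\tfrac3{2s}\left(1-\tfrac12\zeta^2\right)e^{-\zeta^2/4},\\
\mathcal Lz_2&=s^{-3/4}e^{-\zeta}\left(\tfrac12\zeta^2-\tfrac{11}4\zeta+2+\tfrac32s^{-1/2}(1-\zeta)\right).
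\end{align*}
For $s\ge1$ the sum is positive when $\zeta\ge10$, and it is at least $-C_1s^{-5/4}z_1$ when $0\le\zeta\le10$. Hence
\[
Z=\exp(-4C_1s^{-1/4})(z_1+z_2)
\]
satisfies $\mathcal LZ\ge0$. Moreover $p=Z_\eta/Z$ and $Z_s/Z$ are $O(\eta^{-1}+s^{-1/4})$.

(1) Let $\Psi'=-Q_1(\Psi)$, $\alpha=Q_1'+\sigma aQ_1$ and $w=\Psi(\eta-\eta_0-\log Z)$. The left side of (\ref{eqw}) minus the right side, divided by $Q_1(w)$, equals
\[
d_2[Q_1]+\frac{\mathcal LZ}{Z}+(e^{\sigma w}-1)\left(\frac{Z_s}Z-2p-\frac{3(1-p)}{2s}\right)+(\alpha-1)(2p-p^2).
\]
By (\ref{strict}) this is non-negative for $\eta\ge\eta_0$ and $s\ge s_0$, if $\eta_0$ and then $s_0$ are large. In this range the argument of $\Psi$ increases with $\eta$ and vanishes at a bounded value $\eta>\eta_0$, where $w$ blows up. Assume also $s_0^{-1/2}\le k-1$. Then for large $L$ the supersolution $w(x-L,s+s_0)$ lies above $\sigma v$ at $s=0$, and so at all times.

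(2) By local regularity, $|\mathcal L(e^\eta v)|\le Ce^{-\eta/4}$. For large $\eta$ and $s$ we have $Z\ge2e^{-\eta/4}$ and $\mathcal L(Z-e^{-\eta/4})\ge\frac1{16}e^{-\eta/4}$. So a large multiple of $Z-e^{-\eta/4}$ bounds $|e^\eta v|$. At the initial time this uses Lemma \ref{exist}.
\end{proof}

We call $v$ \emph{tame} if it is $+$-confined and, for $y\ge0$ and large $s$,
\[
|v|+|\nabla v|+|\nabla^2v|\le Cs^{-3/4}e^{-3y/4},\qquad \int_{y\ge0}e^y|v|\le Cs^{-1/2}.
\]
Confined solutions are tame.

\begin{prop}\label{amp}
A tame solution has an \emph{amplitude} $A\in\Real$ such that, as $s\to\infty$,
\begin{equation}\label{dipole}
\int_{y\ge0}ye^yv\to2\sqrt\pi A,\qquad se^yv\big|_{y=\zeta\sqrt s}\to A\zeta e^{-\zeta^2/4}.
\end{equation}
The second limit is locally uniform in $(\zeta,\theta)\in(0,\infty)\times N$. If $v^1<v^2$ are tame, then $A_1<A_2$.
\end{prop}
\begin{proof}
In the coordinates $(y,\theta,s)$, the function $z=e^yv$ solves $z_s=\Delta z+F$ with $|F|\le Cs^{-3/2}e^{-y/2}$. We apply Duhamel's formula on $y>0$ from a large time $s_1$, at which $z$ decays exponentially. The kernels are the products of the heat kernel of $N$ with the Dirichlet kernel $\Gamma(y,y',\tau)$ of the half-line and with its boundary kernel $\Pi$. These satisfy
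\[
\Pi=\frac{ye^{-y^2/4\tau}}{2\sqrt\pi\,\tau^{3/2}},\qquad \Gamma\le C\frac{yy'}{\tau^{3/2}}e^{-(y-y')^2/4\tau},
\]
\[
\int\Pi\,dy=\frac1{\sqrt{\pi\tau}},\quad \int\Gamma\,dy\le\frac{y'}{\sqrt{\pi\tau}},\quad\int y\Pi\,dy=1,\quad\int y\Gamma\,dy=y'.
\]
On $y=0$ we have $z_+\le Cs^{-3/2}\log s$. So the initial value, the source and the positive boundary values contribute $O(s^{-1/2})$ to $\int z$. As $\int z\ge-Cs^{-1/2}$, it follows that $\int_{s_1}^\infty\int_{y=0}z_-<\infty$. Consequently $\int y|z|$ is bounded, and $\int yz$ converges to
\begin{equation}\label{moment}
2\sqrt\pi A:=\int yz(s_1)+\int_{s_1}^\infty\left(\int_{y=0}z+\int yF\right)ds .
\end{equation}
At $y=\zeta\sqrt s$, the two kernels multiplied by $s$ are bounded by $C$ and $Cy'$, uniformly in $\tau$, provided $y'\le y/2$. The region $y'>y/2$ contributes an exponentially small amount. So the second limit in (\ref{dipole}) follows by dominated convergence.

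For the last claim let $\chi=(\sqrt y-s^{1/8})_+^2$ and $J=\int_{y\ge0} e^y\chi\,(r^2-r^1)>0$, where superscripts label the solutions. We have $m^2-m^1=(1+O(e^{-3y/4}))(r^2-r^1)$, and $\chi_{yy}=\frac12s^{1/8}y^{-3/2}$ where $\chi>0$. So for large $s$
\[
J'\ge\int e^y\left(\chi_s+\tfrac12\chi_{yy}\right)(r^2-r^1).
\]
Now $|\chi_s|\le\frac12\chi_{yy}$ for $y\le\sqrt s$, and $|\chi_s|\le s^{-9/8}\chi$ for $y\ge\sqrt s$. Thus $J'\ge-s^{-9/8}J$, and $J$ stays away from $0$. On the other hand,
\[
\int|y-\chi||z|\le2s^{1/8}\Big(\int|z|\Big)^{1/2}\Big(\int y|z|\Big)^{1/2}\to0 .
\]
Hence $J\to2\sqrt\pi(A_2-A_1)$.
\end{proof}

If $v$ is confined and $s_j\to\infty$, then by (\ref{AB}) and local regularity a subsequence of $v(x+X(s_j),\theta,s+s_j)$ converges smoothly to an eternal solution. We call it a \emph{front limit}.

\begin{prop}\label{front}
Let $v$ be confined. There is a constant $C$ such that every front limit satisfies $|e^y\bar v-Ay|\le C$ for $y\ge C$. If $\sigma$ is pulled, $\sigma A>0$, and all front limits satisfy $\sigma\bar v\ge0$, then (\ref{conv}) holds with $x_0=\log|A|$.
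\end{prop}
\begin{proof}
Fix a large $L$. For large $S$ let $\xi=y+\frac32\log S$, which equals $\eta$ at $s=S$. On $\xi\ge L$, $S/2\le s\le S$, consider
\[
e^\xi v-A(S/s)^{3/2}(\xi-L)e^{-(\xi-L)^2/4s}.
\]
It solves the heat equation with bounded boundary values and source $O(e^{-\xi/2})$. These contribute $O(1)$, by comparison with $C(2-e^{-\xi/2})$. By (\ref{dipole}) and confinement, its absolute value has first moment $o(S^{3/2})$ at time $S/2$. By the bound on $\Gamma$, this contributes $o(1)\xi$ at time $S$. The first claim follows. Proposition \ref{liouville} then identifies all front limits, and confinement makes the convergence uniform for large $x$.
\end{proof}

\section{Generic Singularities}

In this section we prove Theorem \ref{main}. Fix $\vphi$ and let $v_\lambda$ be the solution with initial value $\vphi+\lambda\omega$. It is strictly increasing in $\lambda$. We will find a finite threshold $\lambda_*$ such that (\ref{conv}) holds with $\sigma=+$ for $\lambda>\lambda_*$, and with $\sigma=-$ for $\lambda<\lambda_*$. The threshold is defined by a quantity that is monotone in the solution. So $\Lambda_E(\vphi)=-\lambda_*$ has the required properties.

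\subsection{The case with $7\le\dim M\le12$}
Both signs are pulled, so every solution is confined. Suppose $A$ is non-zero with sign $\sigma$. Proposition \ref{liouville}(1), applied to $-\sigma$, gives $\sigma\bar v\ge0$ for all front limits. So (\ref{conv}) holds. The amplitude $A(v_\lambda)$ is strictly increasing, and we put $\lambda_*=\sup\{\lambda:A(v_\lambda)<0\}$. By (\ref{large}), $\lambda_*<\infty$.

To see that $\lambda_*>-\infty$, let $\lambda_j\to-\infty$ and $v_j=v_{\lambda_j}(x+k^{-1}\log|\lambda_j|,\theta,s)$. The translation does not change the sign of the amplitude. Lemma \ref{confine}(1) applies to the $v_j$ with uniform constants, so a subsequence converges on the region where it gives bounds. The limit $v_\infty$ has initial value $-e^{-kx}$. It is non-positive because $v_{\lambda_j}\le v_0$, and so it is negative. Proposition \ref{amp} only uses this region, and for the pair $v_\infty<0$ it gives $A(v_\infty)<0$. The integrals in (\ref{moment}) converge uniformly in $j$. Hence $A(v_j)<0$ for large $j$.

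\subsection{The weighted mass for $\dim M\le6$}
Now $b\le1<k$, and $v$ is $+$-confined. Let
\[
\mu(s)=e^{-(a+1)s}\int e^{bx}r_- .
\]
Since $r_-$ and $m_-$ are bounded, (\ref{contr}) gives $\mu(s')\le\mu(s)+Ce^{-s}$ for $s'\ge s$. So $D=\lim_{s\to\infty}\mu(s)$ exists, and it is non-increasing in $v$. We put $\lambda_*=\sup\{\lambda:D(v_\lambda)>0\}$. By (\ref{large}), $\lambda_*<\infty$. For $\lambda\le0$ and $x_1=0$, the identity (\ref{contr}) and $v_\lambda\le v_0\le s+C$ give
\[
-\frac D{2b}\le\int\psi r\,\Big|_{s=0}+C .
\]
The right side tends to $-\infty$ with $\lambda$, so $\lambda_*>-\infty$. It remains to prove

\begin{prop}\label{low}
Let $3\le n\le6$.
\begin{enumerate}
\item If $D(v)>0$, then $v$ satisfies (\ref{conv}) with $\sigma=-$.
\item If $v^0<v^1<v^2$ and $D(v^0)=0$, then $v^2$ satisfies (\ref{conv}) with $\sigma=+$.
\end{enumerate}
\end{prop}

We need two more tools. Integrating the identity (\ref{contr}) from $s$ to $\infty$ gives
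\begin{equation}\label{budget}
\int_{x\ge x_1}\sinh(b(x-x_1))\,r_-(s)\le\tfrac12De^{(a+1)s-bx_1}+I_1+I_2,
\end{equation}
where
\[
I_1=\int_{x\ge x_1}\sinh(b(x-x_1))\,r_+(s),\qquad I_2=b\int_s^\infty e^{-(a+1)(s'-s)}\int_{x=x_1}m_+\,ds' .
\]
Let $\gamma=(a+1)/2\in[\frac58,1]$, $\eta=x_1-X(s)\ge C$ and $\eta'=x_1-X(s')$. Then $e^{-(a+1)(s'-s)}\le e^{-\gamma(\eta-\eta')}$. Until the time $s_1$ at which $\eta'=C$, we have $m_+\le C\eta'e^{-\eta'}$ at $x_1$. Afterwards $v\le s'-s_1+C$ there, by (\ref{AB}). It follows that
\begin{equation}\label{I}
\begin{aligned}
&I_1+I_2\le Ce^{-\gamma\eta} &&\text{if }n\le5,\\
&I_1\le Cse^{-\eta},\quad I_2\le C\eta^2e^{-\eta}&&\text{if }n=6 .
\end{aligned}
\end{equation}
For $n\le5$ the same bounds on $v$ give
\begin{equation}\label{dom}
e^{-(a+1)s}r_+\le Ce^{-\gamma x},\qquad\text{and }\gamma>b .
\end{equation}

\begin{lem}\label{lasalle}
Let $v,\tilde v$ be eternal solutions such that $\int e^{bx}(m-\tilde m)_+$ is locally bounded in $s$. If $e^{-(a+1)s}\int e^{bx}(r-\tilde r)_+$ is finite and constant, then either $v\le\tilde v$ everywhere or $v>\tilde v$ everywhere.
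\end{lem}
\begin{proof}
Testing with cutoffs of $e^{bx-(a+1)s}$ shows that (\ref{kato}) is an equality of distributions. So $(r-\tilde r)_+$ solves a linear parabolic equation with smooth coefficients, and the strong maximum principle applies.
\end{proof}

Below, $B_h=\Phi^-(x-(b+1/b)s-h)$, and $r_h$ is the corresponding function $r$.

\subsection{The case with $\dim M\le5$}

\begin{proof}[Proof of Proposition \ref{low}(1)]
By (\ref{contr}), the quantity $e^{-(a+1)s}\int e^{bx}(r_h-r)_+$ has a limit as $s\to\infty$. This limit tends to $0$ as $h\to\infty$, because the initial and boundary terms do. The mass $\mu$ of $B_h$ on $\Real\times N$ is a finite constant times $e^{bh}$, since $b<1$. As $r_-\le|r_h|+(r_h-r)_+$, no mass of $r_-$ is lost in the frame moving with speed $b+1/b$.

This speed exceeds $2$. So by $+$-confinement and local regularity, translates of $v$ in this frame subconverge to an eternal solution $\bar v\le0$ of mass $D$. Lemma \ref{lasalle} shows that $\bar v$ is ordered with respect to every $B_h$. Hence it equals the $B_h$ of mass $D$. The bound on $\mu$ and local regularity make the convergence uniform for large $x$.
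\end{proof}

\begin{proof}[Proof of Proposition \ref{low}(2)]
All three solutions have $D=0$.

\textsc{Step 1.} \emph{A solution with $D=0$ is confined and has $A\ge0$.} By (\ref{budget}), (\ref{I}) and local regularity, $|v|\le Ce^{-5\eta/8}$ for large $\eta$ and $s$. So $v$ is confined by Lemma \ref{confine}(2). Suppose $A<0$. Then all front limits are non-positive by Proposition \ref{liouville}(1). For $x_1=X(s)+C$, dominated convergence gives $I_1+I_2\to0$. By (\ref{budget}) the front limits vanish for large $y$, which contradicts Proposition \ref{front}.

\textsc{Step 2.} \emph{Near $x=1$, the factors $U^1$ and $U^2$ extend smoothly to $t=1$, with $0<U^1<U^2$.} Take $x_1=0$. The integral $\int\psi(r^1-r^0)$ is positive and non-decreasing, and $\liminf\int\psi r^0\ge0$. So $\int\psi r^1_+$ stays away from $0$. By (\ref{dom}), so does the integral of $(U^1)^{a+1}$ over some fixed compact set. The weak Harnack inequality gives a positive local lower bound for $U^1$. Parabolic regularity and the strong maximum principle finish the step.

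\textsc{Step 3.} \emph{The front limits of $v^2$ are non-negative.} We have $0\le A_1<A_2$. With $C$ from Proposition \ref{front}, choose $L$ large and $\kappa>0$ such that
\[
(A_1L+C)e^{-L}+2\kappa\le(A_2L-C)e^{-L}.
\]
Let $\mathcal D=\{1\le x\le X(s)+L\}$. For each $h\ge0$, the inequality
\begin{equation}\label{lateral}
v^1(\cdot,s-h-\delta)+\delta<v^2(\cdot,s)\qquad\text{for all }\delta\in[0,\kappa]
\end{equation}
holds on both lateral boundaries of $\mathcal D$ once $s$ is large. On $x=1$ this follows from Step 2. On $x=X(s)+L$ it follows from Proposition \ref{front}, since $(A_1y+C)e^{-y}$ is decreasing.

We claim that for each $h=0,\kappa,2\kappa,\dots$ we have $v^1(\cdot,s-h)<v^2(\cdot,s)$ in $\mathcal D$ for large $s$. This is true for $h=0$. Assume it for $h$, and fix a time $s_0$ at which it holds and after which (\ref{lateral}) holds on the lateral boundary for $h$ and $h+\kappa$. For $\eps>0$ let $\delta(s)=\log(1+\eps e^s)$. The function
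\[
v^1(\cdot,s-h-\delta(s))+\delta(s)
\]
solves (\ref{eqv}), because it arises from $v^1(\cdot,s-h)$ by the translation $t\mapsto t-\eps$. The slice of $\mathcal D$ at $s_0$ is compact. So for small $\eps$ we have $\delta(s_0)<\kappa$, and this function is less than $v^2$ on that slice. By (\ref{lateral}) it stays below $v^2$ until the time $s_1$ at which $\delta=\kappa$. In particular $v^1(\cdot,s_1-h-\kappa)<v^2(\cdot,s_1)$, and this inequality persists by comparison. The claim follows.

Passing to front limits along a common subsequence, we get $\bar v^2(\cdot,s)\ge\bar v^1(\cdot,s-h)$ for $y\le L$. The right side tends to $0$ as $h\to\infty$. For $y\ge L$ we already know that $\bar v^2>0$. Now Proposition \ref{front} applies.
\end{proof}

\subsection{The case with $\dim M=6$}
Here $a=b=1$, $r=m+m^2/2$ and $\mu=\int e^yr_-$. Taking $x_1=2s-\frac12\log s$ in (\ref{budget}) and (\ref{I}), and using $r_-\le\frac12$, we find
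\begin{equation}\label{murate}
|\mu(s)-D|\le Cs^{-1/2}.
\end{equation}

Let $y_0\ge-S/2$. Suppose that $0\le\chi(y,s)\le1$ satisfies, for $y\ge y_0$ and $S/2\le s\le S$,
\[
\chi_s+\chi_{yy}=0,\qquad\chi_{yy}+2\chi_y\le0,\qquad\chi_y(y_0,s)=0 .
\]
Extend $\chi$ to be independent of $y$ for $y\le y_0$. We test (\ref{kato}) with $e^y\chi$, cut off near $x=0$, and obtain
\[
\frac d{ds}\int\chi e^yr_-\le\int e^y\big[(\chi_s+\chi_{yy})r_-+(\chi_{yy}+2\chi_y)(m_--r_-)\big]+Ce^{-2s}.
\]
Since $m_-\ge r_-$ and $\chi(y_0,s)$ is monotone, this gives
\begin{equation}\label{reflect}
\int\chi e^yr_-\Big|_{s=S}\le\int\chi e^yr_-\Big|_{s=S/2}+Ce^{y_0}.
\end{equation}
For $\ell\ge1$, the backward heat solution with $\chi(y,S)=\operatorname{sech}((y-y_0)/\ell)$ is admissible. Indeed, it is even about its maximum at $y_0$, so $\chi_{yy}+2\chi_y\le0$ on $y\ge y_0$ by the maximum principle. It is at most $C\ell S^{-1/2}$ at time $S/2$. Therefore
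\begin{equation}\label{localmass}
\int_{y\le y_0+\ell}e^yr_-(S)\le C\left(e^{y_0}+\ell S^{-1/2}\mu(S/2)\right).
\end{equation}

\begin{proof}[Proof of Proposition \ref{low}(1)]
Let $\xi=x-X^-(s)=y+\frac12\log s$. By (\ref{localmass}) with $y_0=-\frac12\log S$, by $+$-confinement and by local regularity, $v$ and its first two derivatives are $O(\xi e^{-\xi})$ for $\xi\ge L$, where $L$ is a large constant. Put
\[
G(y,s)=D+\int_{y'\ge y}e^{y'}r .
\]
For $\xi\ge L$, (\ref{murate}) and (\ref{localmass}) give $|G|\le C\xi s^{-1/2}$, and
\[
G_s-G_{yy}=(\partial_y-2)\int_N\tfrac12e^ym^2=O(s^{-1/2}e^{-\xi/2}).
\]
On $y\ge0$ the boundary values and the source tend to $0$ as $s\to\infty$, while $G\to D$ as $y\to\infty$. Hence $G-D\erf(y/2\sqrt s)\to0$ uniformly there.

Next let $y_1=L+1-\frac12\log S$. Compare $G$ with $D\erf((y-y_1)/2\sqrt s)$ on $y\ge y_1$, $S/2\le s\le S$. The boundary values and the source contribute $O(S^{-1/2})$. The initial difference is $o(1)$, so it contributes $o(1)(y-y_1)S^{-1/2}$ at time $S$. Thus every limit $\bar G$ of $\sqrt s\,G$ in the frame $X^-$ satisfies $\bar G=Dy/\sqrt\pi+O(1)$ for large $y$, uniformly in $s$. It solves the heat equation with an exponentially small source. By the interior gradient estimate, $\bar G_y\to D/\sqrt\pi$ as $y\to\infty$.

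The corresponding limit $\bar v$ of $v$ is an eternal solution, and $\bar v\le0$ by $+$-confinement. The function $e^y\bar v=O(y)$ also solves the heat equation with an exponentially small source, for all times. So by the spectral gap of $N$, its part of mean zero on $N$ tends to $0$ as $y\to\infty$. We conclude that $e^y\bar v\to-e^{h_0}$ uniformly in $\theta$ and $s$, where $e^{h_0}=D/\sqrt\pi$.

For $h>h_0$ the function $(r_h-\bar r)_+$ vanishes for large $y$. So $\int e^y(r_h-\bar r)_+$ is bounded, and it is non-increasing by (\ref{kato}). For a limit of time translates of $\bar v$ as $s\to-\infty$ this integral is constant, and hence zero by Lemma \ref{lasalle}. Therefore $\bar v\ge B_h$. In the same way $\bar v\le B_h$ for $h<h_0$. So $\bar v=B_{h_0}$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{low}(2)]
Let $v$ have $D=0$. Use (\ref{murate}), then (\ref{localmass}) with $y_0=-\log S$, and then local regularity. For $y\ge0$ they bound $v$ and its first two derivatives by $C(y+\log s)s^{-1}e^{-y}$. So $v$ is tame. With $x_1=2s$, (\ref{budget}) and (\ref{I}) give
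\[
\int_{y\ge0}r\sinh y\ge-Cs^{-3/2}\log^2s .
\]
Multiply by $\sqrt s$ and use (\ref{dipole}). By $+$-confinement Fatou's lemma applies, and it gives $A\ge0$.

Now let $v=v^2$. Then $A>0$ by Proposition \ref{amp}. Let $\eps=1/10$. By (\ref{dipole}), $v>0$ on $\eps/2\le y/\sqrt s\le2\eps$ for large $s$. So we can apply (\ref{reflect}) on the region $y\le\ell:=\eps\sqrt S$ alone, with $y_0=-\ell$ and
\[
\chi=e^{-\pi^2(S-s)/(36\ell^2)}\cos\frac{\pi(y+\ell)}{6\ell}.
\]
For $\nu(s)=\int_{y\le\eps\sqrt s}e^yr_-$ this gives $\nu(S)\le\frac18\nu(S/2)+Ce^{-\eps\sqrt S}$. Hence $\nu=O(s^{-2})$, and so
\[
\int_{y\le\eps\sqrt s}e^\eta r_-\to0 .
\]
Together with tameness and local regularity, this verifies the hypothesis of Lemma \ref{confine}(2). It also shows that all front limits are non-negative. Now Proposition \ref{front} applies.
\end{proof}

This finishes the proof of Theorem \ref{main}.

\section{The Metric at the Singular Time}

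\begin{proof}[Proof of Theorem \ref{closing}]
For large $S$ consider the rescaled flows
\[
U_S(x,\theta,t)=e^SU\left(x+X(S)+x_0,\theta,1+e^{-S}t\right),\qquad -2\le t<0 .
\]
By (\ref{conv}) they converge to $(-t)\exp\Phi^+(x+2\log(-t))$ as $S\to\infty$. By Proposition \ref{ode}(1), this function tends to $C'e^{-x/2}$ as $t\to0$, with $C'>0$.

Given $L$, choose $s_1>0$ with $\Phi^+(L+1-2s_1)>K$. For large $S$, Lemma \ref{freeze} gives $U_S\ge e^{-s_1}$ on $|x|\le L$, $-e^{-s_1}\le t<0$. An upper bound follows from (\ref{AB}). So the $U_S$ satisfy uniform local estimates of all orders up to $t=0$, and
\[
U_S(\cdot,0)\to C'e^{-x/2}
\]
smoothly on compact sets.

In particular $U$ stays away from $0$ on an open set. By the weak Harnack inequality it does so on every compact subset of $M$, so $g(t)$ converges smoothly there. The point $x=X(S)+x_0$ has $S=\frac x2+\frac34\log x+\text{const}+o(1)$, which gives the expansion of $g(1)$. The tangent cone is $e^{-x/2}(dx^2+g_N)$, and with $\varrho=4e^{-x/4}$ this is $d\varrho^2+\frac1{16}\varrho^2g_N$.

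Finally, at $x=X(S)+x_0$ the estimates for $U_S$ give $|\mathrm{Rm}|\le Ce^S\le Ce^s$ for all $s\ge S$. On $x\ge X(s)+x_0$ we have $|\mathrm{Rm}|\le Ce^s$ by (\ref{conv}). So $(1-t)|\mathrm{Rm}|$ is bounded on $E$.
\end{proof}

\begin{rem}
Suppose that $3\le n\le12$ and $R_{g_0}\le n-1$, with strict inequality somewhere. For $\vphi=0$ the strong maximum principle gives $(1-t)R<n-1$ for $t>0$. So $v_s>0$, and $v>0$ on the ends. Propositions \ref{amp} and \ref{front} then give (\ref{conv}) with $\sigma=+$ on every end. Thus the flow from $g_0$ itself has a Type I singularity modeled on He's shrinkers, and the completion of $(M,g(1))$ is compact, with one cone point for each end.
\end{rem}

\end{document}
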